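# Projective dimension of graphic multiarrangements with constant multiplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abe, Kühne, Mücksch and Mühlherr proved that the derivation module of a graphic arrangement has projective dimension at most one exactly when the graph is weakly chordal. We solve the corresponding problem for every constant multiplicity $\mu$ in characteristic zero. The class of graphs shrinks strictly at $\mu=2,3,4$ and is constant from then on: for $\mu\ge4$ it consists of the graphs whose blocks are complete multipartite. We also show that every integral tree metric is a multiplicity of projective dimension at most one, and we classify the Catalan deformations of graphic arrangements with this property.

## 1. Introduction

Derivation modules with multiplicities were introduced by Ziegler [Zie]. They appear whenever logarithmic vector fields are restricted to a hyperplane, and through Yoshinaga's criterion [Yos] they govern the freeness of ordinary arrangements. Much less is known about them when they are not free, even for arrangements defined by graphs.

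Throughout, $\mathbb K$ is a field of characteristic zero, $V=\{1,\dots,\ell\}$ and $S=\mathbb K[x_1,\dots,x_\ell]$.

**Definition 1.1.** A *multiplicity* $m$ assigns an integer $m_{ij}\ge0$ to each pair in $V$. Identifying $f\in S^\ell$ with $\sum f_i\partial_{x_i}$, its derivation module is
$$D(m)=\{f\in S^\ell \mid (x_i-x_j)^{m_{ij}}\text{ divides }f_i-f_j\text{ for all }i\ne j\}.$$
If $m$ equals $\mu$ on the edges of a graph $G$ and $0$ elsewhere, we write $D(G,\mu)$.

The module $D(G,1)$ belongs to the graphic arrangement of $G$. It is free exactly when $G$ is chordal, and the next case is the following.

**Theorem 1.2** ([AKMM]). *We have $\operatorname{pd}D(G,1)\le1$ if and only if $G$ is weakly chordal.*

Abe and Murai [AM1, AM2] have since computed $\operatorname{pd}D(G,1)$ for all graphs by Stanley–Reisner methods. Their work concerns multiplicity one. For higher multiplicities the focus has been on freeness [Ter, ANN, DiP, FM]. In particular, DiPasquale [DiP] showed that for $\mu\ge2$ the module $D(G,\mu)$ is free if and only if every block of $G$ is complete. Our main result is the analogue of Theorem 1.2 for all of these multiplicities.

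**Theorem 1.3.** *Let $\mu\ge2$. Then $\operatorname{pd}D(G,\mu)\le1$ if and only if every block of $G$ satisfies the following condition.*

1. *For $\mu=2$: it has no induced $2K_2$, $C_5$, house or sun.*
2. *For $\mu=3$: it has no induced $2K_2$ or $P_4$.*
3. *For $\mu\ge4$: it is complete multipartite.*

By DiPasquale's theorem, the projective dimension is then exactly one unless all blocks are complete. The sufficiency in (3) is a case of a result on nonconstant multiplicities. Call $m$ a *tree metric* if there are points $1,\dots,\ell$ of a metric tree, not necessarily distinct, with mutual distances $m_{ij}$. These are the multiplicities satisfying Buneman's four-point condition [Bun].

**Theorem 1.4.** *If $m$ is a tree metric, then $\operatorname{pd}D(m)\le1$.*

Theorem 1.3 also applies to arrangements without multiplicities. For $\kappa\ge1$, let $\operatorname{Cat}_\kappa(G)$ consist of the hyperplanes $x_0=0$ and $x_i-x_j=cx_0$, where $ij$ is an edge of $G$ and $c$ is an integer with $|c|\le\kappa$.

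**Theorem 1.5.** *The derivation module of $\operatorname{Cat}_\kappa(G)$ has projective dimension at most one if and only if every block of $G$ has no induced $2K_2$ or $P_4$ (for $\kappa=1$), or is complete multipartite (for $\kappa\ge2$).*

For sufficiency we adopt the descending induction of [AKMM], and Lemma 3.8 is a multiarrangement version of the surjectivity theorem of Abe used there. The integrals we use to construct derivations come from Bandlow–Musiker [BM] and Feigin–Wang–Yoshinaga [FWY]. For necessity we cut the graph at two vertices and use the Lefschetz property to eliminate variables.

These results do not bear on the central open question of the subject, Terao's conjecture in characteristic zero; over $\mathbb F_{121}$ it was recently disproved by Tsujie [Tsu]. We also do not classify arbitrary multiplicities of projective dimension one.

Sections 2 and 3 prepare the graph theory and the algebra. Section 4 proves Theorem 1.4 and the sufficiency in Theorem 1.3, and Section 5 proves the necessity. Section 6 treats Catalan deformations, and Section 7 lists open problems.

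## 2. Preliminaries – Graph Theory

We write $N(x)$ for the set of neighbors of $x$ in $G$, and $N(xy)=N(x)\cap N(y)$. The graph $2K_2$ consists of two disjoint edges, and $P_n$ and $C_n$ are the path and the cycle on $n$ vertices. The *house* is $C_5$ with one chord, that is, the complement of $P_5$. A *sun* consists of a clique $c_1,\dots,c_k$ with $k\ge3$ and vertices $u_1,\dots,u_k$ with $N(u_i)=\{c_i,c_{i+1}\}$, indices modulo $k$. A graph is *weakly chordal* if neither it nor its complement has an induced cycle of length at least five.

We use two known results.

**Theorem 2.1** ([Hay], applied to the complement as in [AKMM, §2]). *The non-edges of a weakly chordal graph can be added one at a time so that no added edge lies on an induced $4$-cycle of the graph it creates.*

**Theorem 2.2** ([Wol]). *The graphs with no induced $P_4$ or $C_4$ are the comparability graphs of rooted forests.*

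For the rest of this section, **$G$ has no induced $2K_2$, $C_5$, house or sun**. Neighborhoods are always taken in $G$.

**Lemma 2.3.** *Let $\Gamma\supseteq G$ be a graph on $V$, let $Z$ be an induced cycle of $\Gamma$ of length at least four, and let $X\subseteq V$. Suppose that $N(xy)\subseteq X$ for all nonconsecutive $x,y$ on $Z$, and that $N(xy)\not\subseteq X$ for every edge $xy$ of $Z$ not in $G$. Then $Z$ is a $4$-cycle of $G$.*

*Proof.* For each edge $xy$ of $Z$ not in $G$, choose $b\in N(xy)\setminus X$. Then $b\notin Z$. Any third vertex of $Z$ is nonconsecutive with $x$ or with $y$, so it is not adjacent to $b$. Inserting these new vertices gives a cycle $Z'$ of $G$ in which every chord joins two new vertices.

If $Z'$ has length five, it has at most one new vertex and is an induced $C_5$. Suppose its length is at least six. An edge of $Z$ that survives in $Z'$ forms an induced $2K_2$ with an edge at distance at least two along $Z'$. So old and new vertices alternate.

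Two new vertices $b,b'$ then have old neighbors $x,x'$, respectively, with $x\notin N(b')$ and $x'\notin N(b)$. Since there is no $2K_2$, the vertices $b,b'$ are adjacent. Thus $Z'$ induces a sun, which is impossible. Hence $Z'$ has length four. ∎

**Lemma 2.4.** *The non-edges of $G$ can be added one at a time so that, whenever adding $uv$ creates the graph $\Gamma$, the following hold.*

*(a) The edge $uv$ lies on no induced $4$-cycle of $\Gamma$.*

*(b) If $ab,bc\in\Gamma$, $ac\notin\Gamma$ and $bc\notin G$, then $N(ac)\subseteq N(b)$.*

*Proof.* List the distinct sets $N(xy)$, for non-edges $xy$ of $G$, in order of nonincreasing size. At stage $X$ we add the non-edges with $N(xy)=X$.

Put $U=\{x\mid X\subseteq N(x)\}$. Just before stage $X$, two vertices of $U$ are joined if and only if they are adjacent in $G$ or have a common neighbor outside $X$. Stage $X$ adds precisely the missing pairs in $U$.

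By Lemma 2.3, every induced cycle of length at least four in this graph on $U$ is a $4$-cycle of $G$. In the complement of $C_n$ with $n\ge6$, every edge lies on an induced $4$-cycle. So such an induced subgraph would be induced in $G$, and it contains a house. Therefore the graph on $U$ is weakly chordal. We order stage $X$ as in Theorem 2.1.

To prove (b), suppose $y\in N(ac)\setminus N(b)$.

- If $ab\in G$, then $b,a,y,c$ is an induced path of $G$. Every $w\in N(bc)$ is adjacent to $a$, as otherwise we obtain a $C_5$ or a house. So $N(bc)\subsetneq N(ac)$.
- If $ab\notin G$, then $a,b,c$ are independent in $G$. Vertices of $N(ab)\setminus N(c)$ and $N(bc)\setminus N(a)$ would form a triangle with $y$, since there is no $2K_2$. This would give a sun. So $N(ab)$ or $N(bc)$ is properly contained in $N(ac)$.

In both cases $ac$ was added at an earlier stage, a contradiction.

To prove (a), let $u,k,l,v$ be an induced $4$-cycle of $\Gamma$, and put $X=N(uv)$. By (b), $N(vk)\subseteq N(u)$. Hence $l\notin N(vk)$, so $kl$ or $lv$ is not in $G$. Then (b) also gives $N(vk)\subseteq N(l)$.

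By symmetry, $N(vk)$ and $N(ul)$ both equal the common neighborhood $Y\subseteq X$ of the four vertices. If $Y=X$, the cycle lies in $U$, contrary to our choice of order. If $Y\ne X$, no pair with common neighborhood $Y$ has been added yet. Then Lemma 2.3 applies with the set $Y$ and contradicts $uv\notin G$. ∎

## 3. Preliminaries – Multiarrangements

### 3.1. Projective dimension

The module $D(m)$ is a second syzygy, so its depth at a prime $\mathfrak p$ is at least $\min(2,\operatorname{ht}\mathfrak p)$. It is generated by homogeneous elements whose entries are polynomials in the differences $x_i-x_j$. We write $m|_W$ for the restriction to $W\subseteq V$, and extend scalars to $S$ without comment.

A prime $\mathfrak p$ partitions $V$ into *$\mathfrak p$-classes*, with $i$ and $j$ in one class when $x_i-x_j\in\mathfrak p$. Each class $W$ satisfies $|W|\le\operatorname{ht}\mathfrak p+1$.

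**Lemma 3.1.**

1. *$D(m)_{\mathfrak p}=\bigoplus_W D(m|_W)_{\mathfrak p}$, summed over the $\mathfrak p$-classes.*
2. *$\operatorname{pd}D(m|_W)\le\operatorname{pd}D(m)$ for every $W\subseteq V$.*
3. *$\operatorname{pd}D(G,\mu)$ is the maximum of the projective dimensions for the blocks of $G$.*

*Proof.* In (1), differences between distinct classes are units. For (2), localize at the prime generated by the differences within $W$; the minimal resolution of $D(m|_W)$ stays minimal there. For (3), the submodule $\{f_v=0\}$ is a complement of $S\cdot(1,\dots,1)$. If $G$ is the union of two graphs meeting only in $v$, this submodule is the direct sum of the corresponding submodules for the two graphs. ∎

**Theorem 3.2** ([Ter]). *The module $D(K_\ell,\mu)$ is free. Besides $(1,\dots,1)$, a homogeneous basis has degrees $j\ell,\dots,j\ell$ if $\mu=2j$, and $j\ell+1,\dots,j\ell+\ell-1$ if $\mu=2j+1$.*

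We also use the Clebsch–Gordan rule in the following form.

**Lemma 3.3.** *Let $\alpha=X-Y$. As a graded $\mathbb K[\alpha]$-module, $\mathbb K[X,Y]/(X^p,Y^q)$ is a direct sum of cyclic modules of length $p+q-1-2j$ generated in degree $j$, for $0\le j<\min(p,q)$.*

For $a\in\mathbb Z_{\ge0}^\ell$, define
$$\theta_a=(F(x_1),\dots,F(x_\ell)),\qquad F(t)=\int_0^t\prod_i(s-x_i)^{a_i}\,ds.$$

**Lemma 3.4.** *We have $F(x_i)-F(x_j)=(x_i-x_j)^{a_i+a_j+1}h$, where $h\in S$ and*
$$h\equiv\frac{(-1)^{a_i}a_i!\,a_j!}{(a_i+a_j+1)!}\prod_{k\ne i,j}(x_i-x_k)^{a_k}\pmod{x_i-x_j}.$$

*Proof.* Substitute $s=x_j+\tau(x_i-x_j)$ and evaluate the beta integral. ∎

### 3.2. Raising a multiplicity

Fix a pair $e=uv$ and put $\alpha=x_u-x_v$. Let $m+e$ be obtained by increasing $m_{uv}$ by one. The map $f\mapsto(f_u-f_v)/\alpha^{m_{uv}}\bmod\alpha$ gives an exact sequence
$$0\to D(m+e)\to D(m)\to I_e(m)\to0,\tag{3.1}$$
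where $I_e(m)$ is a nonzero ideal of $\bar S=S/(\alpha)$.

**Definition 3.5.** The pair $e$ is *good* for $m$ if $I_e(m)$ is principal. An integer $c\ge0$ is *admissible* at a vertex $k\ne u,v$ if $c=0$, or if
$$c\le\min(m_{uk},m_{vk})\quad\text{and}\quad 2c\le m_{uk}+m_{vk}-m_{uv}.$$

The next lemma can also be read off from Wakamiko's exponents [Wak].

**Lemma 3.6.** *If $c_k$ is admissible at $k$ for each $k\neq u,v$, then $I_e(m)\subseteq(B)$ with $B=\prod_k(x_u-x_k)^{c_k}$. In particular, $e$ is good if some $f\in D(m)$ maps to a nonzero scalar multiple of $B$.*

*Proof.* Fix $k$ with $c_k>0$. Put $X=x_u-x_k$, $Y=x_v-x_k$, $p=m_{uk}$ and $q=m_{vk}$. If $f_u-f_v=\alpha^{m_{uv}}h$, then $\alpha^{m_{uv}}h\in(X^p,Y^q)$.

For $d<c_k$ we have $d<\min(p,q)$ and $2d+m_{uv}\le p+q-2$. By Lemma 3.3, multiplication by $\alpha^{m_{uv}}$ is then injective from forms of degree $d$ in $X,Y$ to $\mathbb K[X,Y]/(X^p,Y^q)$. Hence $h\in(X,Y)^{c_k}$. The forms $x_u-x_k$ are pairwise coprime in $\bar S$, and the claim follows. ∎

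**Corollary 3.7.** *The pair $e=uv$ is good in each of the following cases.*

*(A) We have $m_{uk}+m_{uv}\le m_{vk}$ for all $k\ne u,v$.*

*(B) There is $a\in\mathbb Z_{\ge0}^\ell$ with $a_i+a_j+1\ge m_{ij}$ for all pairs, with equality for $uv$, and with $a_k$ admissible at every $k\ne u,v$.*

*Proof.* For (A), take $c_k=m_{uk}$, $f_u=\prod_{k\ne u}(x_u-x_k)^{m_{uk}}$ and all other entries zero. For (B), take $c_k=a_k$ and $f=\theta_a$. ∎

**Lemma 3.8.** *Suppose $\operatorname{pd}D(m+e)\le1$. If $e$ is good for $m$, or good for $m|_W$ for every four-element set $W\supset e$, then $\operatorname{pd}D(m)\le1$.*

*Proof.* If $I=I_e(m)$ is principal, then $\operatorname{pd}_SI=1$ and (3.1) gives the claim. We show that the second hypothesis implies the first.

Let $\mathfrak p\ni\alpha$ be a prime, and let $W$ be the class of $u$ and $v$. Then $I_{\mathfrak p}=I_e(m|_W)_{\mathfrak p}$.

- If $|W|\le3$, this ideal comes from a homogeneous ideal in at most one variable, so it is principal.
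- If $|W|=4$, it is principal by assumption.
- If $|W|\ge5$, then $\operatorname{ht}\mathfrak p\ge4$. So $D(m+e)_{\mathfrak p}$ has depth at least three, and (3.1) gives $\operatorname{depth}I_{\mathfrak p}\ge2$.

Thus $I$ satisfies Serre's condition $(S_2)$. It is therefore a reflexive ideal of the factorial ring $\bar S$, and so it is principal. ∎

## 4. Multiplicities of projective dimension at most one

We prove Theorem 1.4 and one direction of Theorem 1.3. Each time we raise the multiplicity step by step to a free one, and descend by Lemma 3.8.

### 4.1. Tree metrics

**Proposition 4.1.** *Let $A\subseteq V$, and let $w_1,\dots,w_\ell\ge0$ be all integers or all in $\mathbb Z+\frac12$. Suppose $m_{ij}\le w_i+w_j$ for all pairs, with equality for pairs meeting $A$. Let $m'$ be obtained by adding one on all pairs contained in $A$. If $\operatorname{pd}D(m')\le1$, then $\operatorname{pd}D(m)\le1$.*

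*Proof.* Label $V$ so that $A$ is an initial segment. Raise the pairs $v<u$ of $A$ in order of increasing $u$, and then of increasing $v$. Just before the step $uv$, the current multiplicity $n$ has $n_{uv}=w_u+w_v$, and for $k\ne u,v$,
$$n_{uk}=w_u+w_k+\varepsilon_k,\qquad n_{vk}=w_v+w_k+\varepsilon'_k.$$
Here $(\varepsilon_k,\varepsilon'_k)$ is $(1,1)$ for $k<v$, is $(0,1)$ for $v<k<u$, and is $(0,0)$ for $k>u$. For the other pairs, $n_{kl}\le w_k+w_l+1$ if $k,l<u$, and $n_{kl}\le w_k+w_l$ otherwise.

We check that $uv$ is good for $n$. Note that $n_{uk}+n_{vk}-n_{uv}=2w_k+\varepsilon_k+\varepsilon_k'$.

- If the $w_i$ are half-integers, use (B) with $a_k=w_k+\frac12$ for $k<u$, $k\ne v$, and $a_i=w_i-\frac12$ for all other $i$.
- If they are integers and $w_u\ge1$, use (B) with $a_u=w_u-1$, $a_v=w_v$ and $a_k=w_k+\varepsilon_k$.
- If $w_u=0$, use (A), which holds because $\varepsilon_k\le\varepsilon'_k$.

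Lemma 3.8 finishes the proof. ∎

*Proof of Theorem 1.4.* We may assume $\ell\ge3$. Call the median of three distinct labels a *branch point*. The distances from a branch point to the labels are all integers or all in $\mathbb Z+\frac12$.

First suppose there is only one branch point. Then $m_{ij}=w_i+w_j$, where $w_i$ is its distance to $i$. By Proposition 4.1 with $A=V$, we may assume that $a_i=w_i-\frac12$ is an integer. For $0\le j\le\ell-2$, evaluate
$$F_j(t)=\int_0^ts^j\prod_i(s-x_i)^{a_i}\,ds$$
at $x_1,\dots,x_\ell$. The substitution in Lemma 3.4 shows that the resulting vectors lie in $D(m)$. Their degrees add up to $\sum_{i<j} m_{ij}$.

Together with $(1,\dots,1)$ these vectors are independent. Indeed, a combination of $1,F_0,\dots,F_{\ell-2}$ vanishing at every $x_i$ is divisible by $\prod(t-x_i)^{a_i+1}$, whose degree is too large. So $D(m)$ is free by the Saito–Ziegler criterion [Zie].

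In general, let $T$ be the subtree spanned by the branch points, let $q$ be a leaf of $T$, and put $w_i=d(q,i)$. Let $A$ consist of the labels whose path from $q$ does not start along $T$. Since the leaves of $T$ are medians, both $A$ and $V\setminus A$ have at least two elements.

If $i\in A$, then $q$ lies on the path from $i$ to any other label $j$, so $m_{ij}=w_i+w_j$. If $i,j\notin A$, their median with a label in $A$ is a branch point at distance at least $\frac12$ from $q$. Hence all paths from $q$ to $V\setminus A$ pass through the point $q'\in T$ with $d(q,q')=\frac12$.

The multiplicity $m'$ of Proposition 4.1 is again a tree metric: reattach each $i\in A$ to $q'$ by a new edge of length $w_i+\frac12$. This shortens $T$ by at least $\frac12$, and the theorem follows by induction. ∎

**Corollary 4.2.** *If $G$ is complete multipartite, then $\operatorname{pd}D(G,\mu)\le1$ for all $\mu$.*

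*Proof.* Place each part at its own leaf of a star whose edges have length $\mu/2$. ∎

### 4.2. Multiplicity three

**Proposition 4.3.** *If $G$ has no induced $2K_2$ or $P_4$, then $\operatorname{pd}D(G,3)\le1$.*

*Proof.* We use induction on the number of non-edges, starting from Theorem 3.2. By Theorem 2.2, the complement of $G$ is the comparability graph of a rooted forest. Choose a vertex $z$ whose set $X$ of children is nonempty and consists of leaves.

Then $X$ is a clique of $G$ with no edge to $z$, and every other vertex is adjacent to all or none of $X\cup\{z\}$. Joining $z$ to $X$ gives a graph in the same class, since it amounts to making these children siblings of $z$.

Raise all pairs $zv$ with $v\in X$ from $0$ to $1$, then from $1$ to $2$, then from $2$ to $3$. Consider a step $e=zv$ with current multiplicity $n$ and $n_{zv}=s$. By Lemma 3.8 it suffices to show that $e$ is good on each set $\{z,v,k,l\}$.

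Suppose $n_{zl}=n_{vl}=0$. Then every derivation on $\{z,v,k\}$ extends by $f_l=f_k$, so $e$ is good. We may therefore assume that $n_{vk}=n_{vl}=3$ and $n_{zk},n_{zl}\in\{s,s+1,3\}$.

- For $s=0$, use (A).
- For $s=2$, use (B) with $a_z=0$, $a_v=1$, $a_k=n_{zk}-1$ and $a_l=n_{zl}-1$.
- For $s=1$ and $n_{zk},n_{zl}\le2$, use (A).
- For $s=1$ and $n_{zk},n_{zl}\ge2$, use (B) with $a_z=a_v=0$ and $a_k=a_l=2$.

Up to symmetry, the remaining case is $s=1$, $n_{zk}=1$, $n_{zl}=3$. Put $\xi_i=x_i-x_l$ and
$$f_i=\xi_i^3(2\xi_v+2\xi_k-3\xi_i)\qquad(i=z,v,k,l).$$
Then $f_l=0$ and $f_v-f_k=-(\xi_v+\xi_k)(\xi_v-\xi_k)^3$, so $f$ is a derivation for $n$ on these four vertices. Its image in $I_e$ is $-6(x_z-x_k)(x_z-x_l)^2$. The exponents $1$ and $2$ are admissible, so Lemma 3.6 applies. ∎

### 4.3. Multiplicity two

**Proposition 4.4.** *If $G$ has no induced $2K_2$, $C_5$, house or sun, then $\operatorname{pd}D(G,2)\le1$.*

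*Proof.* We first raise the non-edges from $0$ to $1$ in the order of Lemma 2.4. Consider a step $e=uv$ with current multiplicity $n$, and a set $\{u,v,k,l\}$.

By (A), applied to $u$ or to $v$, we may assume $n_{uk}>n_{vk}$ and $n_{ul}<n_{vl}$. The exponents $n_{vk}$ at $k$ and $n_{ul}$ at $l$ are admissible. Up to symmetry there are three cases, and in each we give a derivation as required by Lemma 3.6.

- **$n_{vk}=n_{ul}=0$.** Lemma 2.4(a) gives $n_{kl}=0$. Take $f_u=f_k=1$ and $f_v=f_l=0$.
- **$n_{vk}=0$ and $n_{ul}=1$.** Here $vl\in G$. Lemma 2.4(b) gives $N(vk)\subseteq N(u)$, so $kl\notin G$. Then $uk\notin G$, as there is no $2K_2$. Thus $n_{uk},n_{kl}\le1$. Take $f_u=x_u-x_l$, $f_k=x_k-x_l$ and $f_v=f_l=0$.
- **$n_{vk}=n_{ul}=1$.** Take $f_k=0$, $f_l=(x_l-x_k)^2$, $f_u=(x_u-x_k)^2$ and $f_v=f_l-(x_v-x_l)^2$. The image of $f$ is $2(x_u-x_k)(x_u-x_l)$.

Next we raise the non-edges from $1$ to $2$. Let $H$ be the graph of pairs that currently have multiplicity one. Initially $H$ is the complement of $G$. It has no induced $C_4$, $C_5$ or $P_5$, so it is chordal.

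Choose an edge $uv$ of $H$ with $u$ simplicial in $H$. Put $a_i=0$ for $u$ and its neighbors in $H$, and $a_i=1$ otherwise. The vertices with $a_i=0$ form a clique of $H$, so (B) holds. Removing $uv$ leaves $H$ chordal.

We arrive at $D(K_\ell,2)$, which is free. Now apply Lemma 3.8 to each step. ∎

With Lemma 3.1(3), the last three results prove the sufficiency in Theorem 1.3.

## 5. Obstructions

The other direction rests on three kinds of obstruction.

**Theorem 5.1.** *Let $\mu\ge2$ and $\operatorname{pd}D(G,\mu)\le1$. Let $u,v$ be two vertices, and let $u,p_1,\dots,p_r,v$ be a path with $r\ge2$. Put $P=\{p_1,\dots,p_r\}$.*

1. *There is no second such path whose inner vertices lie outside $P$ and have no neighbors in $P$.*
2. *Suppose $z\in N(uv)\setminus P$ has no neighbor in $P$, and $C=P\cap N(uv)$ is contained in $\{p_1,p_r\}$. Then $C\ne\varnothing$. If $\mu\ge3$, then $\mu=3$, $r=2$ and $C=P$.*
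3. *If $\mu=2$, then $G$ has no induced sun.*

The paths need not be induced, and $u,v$ may be adjacent. We first deduce the main theorem.

*Proof of Theorem 1.3, using Theorem 5.1.* Let $\operatorname{pd}D(G,\mu)\le1$. By Lemma 3.1 we may assume that $G$ is $2$-connected.

*Step 1: there is no induced $2K_2$.* Otherwise choose a minimal set $B$ separating its two edges. Let $Z,Z'$ be the components of $G-B$ containing them. Every vertex of $B$ has neighbors in both $Z$ and $Z'$.

Call two vertices of $B$ equivalent if they are equal or together have only one neighbor in $Z$. There are at least two classes, since $|B|\ge2$ and $G$ has no cut vertex. The same holds for the relation defined by $Z'$. Hence some $u,v\in B$ are inequivalent for both relations. They have distinct neighbors in $Z$ and in $Z'$. Joining these inside $Z$ and $Z'$ contradicts Theorem 5.1(1).

*Step 2: $\mu=2$.* An induced $C_5$ or house gives the configuration of Theorem 5.1(2) with $C=\varnothing$. Suns are excluded by Theorem 5.1(3).

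*Step 3: $\mu\ge3$.* If $G$ is not complete multipartite, some vertex $z$ is adjacent to neither end of some edge. Let $Z$ be the component containing this edge after deleting $z$ and $N(z)$. Let $B\subseteq N(z)$ be the set of neighbors of $Z$, and let $Z_0\subseteq Z$ consist of the vertices with a neighbor in $B$. By $2$-connectivity, $|B|\ge2$ and $|Z_0|\ge2$.

Call a path in $Z$ a *link* if it has distinct ends $p,p'\in Z_0$ and no other vertex in $Z_0$. Let $u\in B$ be adjacent to $p$. If $p'$ has a neighbor $v\ne u$ in $B$, then Theorem 5.1(2) shows that $u$ is adjacent to $p'$. Otherwise $u$ is the only neighbor of $p'$ in $B$. So the two ends of a link have the same neighbors in $B$.

Since $Z$ is connected, every vertex of $Z_0$ is adjacent to all of $B$. Thus Theorem 5.1(2) applies to every link, and gives $\mu=3$ and $r=2$. This settles $\mu\ge4$.

For $\mu=3$, a component of $Z\setminus Z_0$ would have two neighbors in $Z_0$, giving a link with $r\ge3$. So $Z=Z_0$, and $B$ is completely joined to $Z$. This excludes an induced path $z,k,p,p'$, as we see by applying the argument to $z$ and the edge $pp'$. ∎

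It remains to prove Theorem 5.1. The following lemma eliminates the inner variables of a path.

**Lemma 5.2.** *Consider a path with $d$ edges and ends $u,v$. Let $J\subseteq S$ be generated by the forms $(x_i-x_j)^\mu$ for its edges. Let $S'$ be the polynomial ring in all variables except those of its inner vertices. There is a degree-preserving $S'$-linear map $\rho:S\to S'$ with $\rho(1)=1$ and*
$$\rho(J)\subseteq\big((x_u-x_v)^{d(\mu-1)+1}\big).$$

*Proof.* Put $\alpha=x_u-x_v$ and $N=d(\mu-1)+1$. Let $T$ be the polynomial ring in the $d$ differences along the path. In $\bar T=T/(J\cap T)$ we have $\alpha^N=0$ by degree, and $\alpha^{N-1}\ne0$ by the multinomial theorem.

The ring $\mathbb K[\alpha]/(\alpha^N)$ is self-injective, so its inclusion in $\bar T$ has a graded module retraction. Since $T$ is free over $\mathbb K[\alpha]$, this retraction lifts to a graded $\mathbb K[\alpha]$-linear map $T\to\mathbb K[\alpha]$. Extend it linearly in $x_v$ and the variables off the path. ∎

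*Proof of Theorem 5.1(1) and (2).* Let $Q$ be the set of inner vertices of the second path in (1), and let $Q=\{z\}$ in (2). We may replace $G$ by the subgraph induced on $\{u,v\}\cup P\cup Q$. Put $\alpha=x_u-x_v$.

Let $G_P$ be the subgraph induced on $\{u,v\}\cup P$, and put
$$I_P=\{f_u-f_v\mid f\in D(G_P,\mu)\}\subseteq S.$$
Define $G_Q$ and $I_Q$ likewise. Writing $D^0$ for the summand $\{f_v=0\}$, we have an exact sequence
$$0\to D^0(G,\mu)\to D^0(G_P,\mu)\oplus D^0(G_Q,\mu)\to I_P+I_Q\to0.$$
The first two terms have projective dimension at most one. Hence $\operatorname{pd}S/(I_P+I_Q)\le3$, and all its associated primes have height at most three. Consequently:

$(*)$ *A polynomial lies in $I_P+I_Q$ if, at every prime $\mathfrak p$ of height at most three, it lies in $(I_P)_{\mathfrak p}$ or in $(I_Q)_{\mathfrak p}$.*

Let $W$ be the $\mathfrak p$-class of $u$. If $v\notin W$, both local ideals are the unit ideal. So assume $v\in W$. Then $W$ has at most two further vertices, and $(I_P)_{\mathfrak p}$ is computed on $W\cap G_P$.

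Suppose $|W\cap P|\le1$. Then $\alpha^{2\mu-1}\in(I_P)_{\mathfrak p}$, by Lemma 3.4 with $a_u=a_v=\mu-1$ and the other exponents zero. If moreover $W\cap P$ contains no common neighbor of $u$ and $v$, then $\alpha^\mu\in(I_P)_{\mathfrak p}$. The same statements hold for $Q$.

Finally, summing differences along the path shows that $I_P$ is contained in the ideal $J$ of that path. The same holds for $I_Q$.

*Part (1).* One of $W\cap P$ and $W\cap Q$ has at most one element. So $(*)$ gives $\alpha^{2\mu-1}\in I_P+I_Q$. Apply Lemma 5.2 to both paths, each of which has at least three edges. We obtain $\alpha^{2\mu-1}\in(\alpha^{3\mu-2})$, which is false.

*Part (2).* If $C=\varnothing$, put $\varphi=\alpha^\mu$. If $C\ne\varnothing$, we may assume $\mu\ge3$, and we put
$$\varphi=\int_{x_v}^{x_u}(s-x_u)^{\mu-2}(s-x_v)^{\mu-2}\prod_{p\in C}(s-x_p)\,ds.$$
This polynomial has degree $2\mu-3+|C|$ and is divisible by exactly $\alpha^{2\mu-3}$. In both cases $\alpha^\mu$ divides $\varphi$.

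We verify the hypothesis of $(*)$. If $z\notin W$, then $\varphi\in(I_Q)_{\mathfrak p}$. If $z\in W$, then $|W\cap P|\le1$. In that case $\varphi\in(I_P)_{\mathfrak p}$: when $W$ meets $C$ this follows from Lemma 3.4, and otherwise from $\alpha^\mu\mid\varphi$.

So $\varphi\in I_P+I_Q$. Applying Lemma 5.2 to the path $u,z,v$ gives a homogeneous $f\in D(G_P,\mu)$, not involving $x_z$, with
$$f_u-f_v=\varphi+h\,\alpha^{2\mu-1}.$$
For degree reasons, $h=0$ if $|C|\le1$, and $h$ is a constant if $|C|=2$.

If $C=\varnothing$, then $\alpha^\mu\in I_P$. Lemma 5.2 gives $\alpha^\mu\in(\alpha^{3\mu-2})$, a contradiction.

If $|C|=1$, say $C=\{p_1\}$, apply the map $\rho$ for the path $p_1,\dots,p_r,v$ to the entries $f_u,f_v,f_{p_1}$. This preserves $f_u-f_v=\varphi$ and the condition on the edge $up_1$. It makes $f_{p_1}-f_v$ divisible by $(x_{p_1}-x_v)^{2\mu-1}$, and hence zero, since its degree is $2\mu-2$. Then $\varphi=f_u-f_{p_1}$ is divisible by $\alpha^{2\mu-3}(x_u-x_{p_1})^\mu$. This is impossible by degree.

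If $|C|=2$, apply $\rho$ for the path $p_1,\dots,p_r$ to the entries indexed by $u,v,p_1,p_r$. We obtain $g\in D(K_4,\mu)$ of degree $2\mu-1$ such that $g_u-g_v\ne0$ and
$$\alpha^{2\mu-3}\mid g_u-g_v,\qquad (x_{p_1}-x_{p_r})^{(r-1)(\mu-1)+1}\mid g_{p_1}-g_{p_r}.$$
By Theorem 3.2, $\mu=2j+1$ is odd, and $g$ is a nonzero scalar multiple of $\theta_{(j,j,j,j)}$ modulo $S\cdot(1,1,1,1)$. By Lemma 3.4, each difference of two entries of $g$ vanishes to order exactly $\mu$ along its hyperplane. Hence $\mu=3$ and $r=2$. ∎

*Proof of Theorem 5.1(3).* Suppose $G$ is a sun. Put
$$\alpha_i=x_{c_i}-x_{c_{i+1}},\qquad \mathfrak p_i=(\alpha_i,\ x_{u_i}-x_{c_i}),\qquad B_i=\prod_{j\ne i,i+1}(x_{c_i}-x_{c_j}).$$
Let $F$ be the derivation module of the clique with multiplicity two. Restriction $D(G,2)\to F$ has free kernel, so its image $M$ has projective dimension at most one.

An element $f\in F$ extends to $u_i$ if and only if
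$$f_{c_i}-f_{c_{i+1}}\in\big((x_{u_i}-x_{c_i})^2,(x_{u_i}-x_{c_{i+1}})^2\big).$$
This is equivalent to $(f_{c_i}-f_{c_{i+1}})/\alpha_i^2\in\mathfrak p_i$. By Lemma 3.6, this quotient is divisible by $B_i$ modulo $\alpha_i$. Therefore $M$ is the kernel of
$$\Phi:F\to\bigoplus_{i=1}^kS/\mathfrak p_i,\qquad f\mapsto\Big(\frac{f_{c_i}-f_{c_{i+1}}}{\alpha_i^2B_i}\Big)_i,$$
and so $\operatorname{pd}\operatorname{coker}\Phi\le3$.

Let $\eta_j=\theta_a\in F$, where $a$ is $0$ at $c_j$ and $1$ on the rest of the clique. Lemma 3.4 gives $\Phi(\eta_j)=\frac12(\mathbf e_j-\mathbf e_{j-1})$. These vectors span a $\mathbb K$-space of dimension $k-1$. The $\eta_j$ have degree $k$, so by Theorem 3.2 they generate $F$ together with $(1,\dots,1)$.

Hence $\operatorname{coker}\Phi\cong S/\sum_i\mathfrak p_i$. Its projective dimension is $2k-1\ge5$, a contradiction. ∎

## 6. Catalan deformations

We now transfer Theorem 1.3 to simple arrangements. Put $\mu=2\kappa+1$, $\hat S=S[x_0]$ and $\pi(\alpha)=\prod_{|c|\le\kappa}(\alpha-cx_0)$. Define $M(G)$ and $Q(G)$ by the exact sequence
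$$0\to M(G)\to\hat S^\ell\xrightarrow{\ f\mapsto(f_i-f_j)\ }\bigoplus_{ij\in G}\hat S/(\pi(x_i-x_j))\to Q(G)\to0.$$
The derivation module of $\operatorname{Cat}_\kappa(G)$ is the direct sum of $M(G)$ and the free module on the Euler derivation. Reduction modulo $x_0$ gives
$$0\to M(G)/x_0M(G)\to D(G,\mu)\to C(G)\to0,\tag{6.1}$$
where $C(G)$ is the kernel of $x_0$ on $Q(G)$. If $C(G)=0$, then $\operatorname{pd}M(G)=\operatorname{pd}D(G,\mu)$.

**Lemma 6.1.** *If $\ell\le4$, then $C(G)=0$.*

*Proof.* The module $Q(G)$ splits over the blocks. For a complete graph the arrangement is free [ER, Yos], so $C(G)=0$ by Ziegler's restriction theorem [Zie]. There remain $C_4$ and $C_4$ with one chord.

Put $R=\mathbb K[\alpha,x_0]$ and $A=R[y]/(\pi(y),\pi(\alpha-y))$, and write $\pi=\pi(\alpha)$. We omit polynomial variables that do not occur in the relations. Then $Q(K_3)=A/\pi A$, which has no $x_0$-torsion, and $Q(C_4)=A\otimes_RA$.

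With a chord, $Q(G)=(A[y']\oplus A'[y])/\langle(\pi,\pi)\rangle$, where $A'$ is a copy of $A$ in a variable $y'$. The class of $(\pi,0)$ generates a submodule $\pi A\otimes_R\pi A$. The quotient is the sum of two polynomial extensions of $Q(K_3)$.

It thus suffices to show that $L\otimes_RL$ is free over $\mathbb K[x_0]$, for $L=A$ and for $L=\pi A$. We compare its dimensions at $x_0=1$ and $x_0=0$.

At $x_0=1$, the element $\alpha$ acts diagonalizably on $A$. The eigenvalue $c$ has multiplicity $\mu-|c|$, for $|c|\le2\kappa$. Passing to $\pi A$ removes the eigenvalues with $|c|\le\kappa$. The dimension of the tensor square is the sum of the squares of the multiplicities.

At $x_0=0$, the dimension is $\sum_j\lambda_j^2$, where $\lambda_j$ counts the Jordan blocks of $\alpha$ on $L/x_0L$ of size at least $j$. For $L=A$, Lemma 3.3 gives
$$(\lambda_j)=(\mu,\mu-1,\mu-1,\dots,1,1).$$
Since $A/\pi A$ has no $x_0$-torsion, $\pi A/x_0\pi A\cong\alpha^\mu(A/x_0A)$. This removes the first $\mu$ terms of the sequence, which are the numbers $\mu-|c|$ with $|c|\le\kappa$. So the dimensions agree in both cases. ∎

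*Proof of Theorem 1.5.* Suppose that $M=M(G)$ or $D=D(G,\mu)$ has projective dimension at most one. By Theorem 1.3, it suffices to prove $C(G)=0$.

We use induction on $\ell$, and may assume $\ell\ge5$. Work over the polynomial ring in $x_0$ and the differences $x_i-x_j$, with local cohomology at its irrelevant ideal. The hypothesis passes to induced subgraphs, as in Lemma 3.1. So by induction and localization, $C(G)$ has finite length. Then (6.1) gives
$$H^1(M/x_0M)\cong C(G),\qquad H^2(M/x_0M)\cong H^2(D).$$

If $\operatorname{pd}M\le1$, then $M/x_0M$ has depth at least $\ell-2\ge3$, and so $C(G)=0$.

If $\operatorname{pd}D\le1$, then $H^2(D)=0$, so $x_0$ acts surjectively on $H^2(M)$. This module has finite length because $M$ is reflexive, and therefore it vanishes. Since also $H^1(M)=0$, we conclude that $H^1(M/x_0M)=0$. ∎

## 7. Open problems

The four classes in Theorems 1.2 and 1.3 are distinct. The house qualifies for $\mu=1$ only. The cone over $P_4$ qualifies exactly for $\mu\le2$. A $K_4$ and a triangle glued along an edge qualify exactly for $\mu\le3$. From $\mu=4$ on, the class no longer changes.

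**Problem 7.1.** Is $\operatorname{pd}D(G,\mu)$ nondecreasing in $\mu$? Is it eventually constant, and what is its limit?

Theorem 1.4 applies to all integer multiples of a tree metric at once.

**Problem 7.2.** Determine the multiplicities $m$ with $\operatorname{pd}D(km)\le1$ for all $k\ge1$.

Our arguments use characteristic zero through beta integrals and the Lefschetz property. Lemma 6.1 also uses the symmetry of the interval $[-\kappa,\kappa]$.

**Problem 7.3.** Find analogues of Theorem 1.3 in positive characteristic, and of Theorem 1.5 for Shi deformations.

## References

[AKMM] T. Abe, L. Kühne, P. Mücksch, L. Mühlherr, *Projective dimension of weakly chordal graphic arrangements*, Algebr. Comb. 8 (2025), 157–174.

[AM1] T. Abe, S. Murai, *Residue ideals of hyperplane arrangements*, arXiv:2606.16091.

[AM2] T. Abe, S. Murai, *Vector fields of graphic arrangements and face rings of simplicial posets*, arXiv:2608.06767.

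[ANN] T. Abe, K. Nuida, Y. Numata, *Signed-eliminable graphs and free multiplicities on the braid arrangement*, J. London Math. Soc. 80 (2009).

[BM] J. Bandlow, G. Musiker, *A new characterization for the m-quasiinvariants of $S_n$ and explicit basis for two row hook shapes*, J. Combin. Theory Ser. A 115 (2008).

[Bun] P. Buneman, *A note on the metric properties of trees*, J. Combin. Theory Ser. B 17 (1974).

[DiP] M. DiPasquale, *Generalized splines and graphic arrangements*, J. Algebraic Combin. 45 (2017).

[ER] P. H. Edelman, V. Reiner, *Free arrangements and rhombic tilings*, Discrete Comput. Geom. 15 (1996).

[FM] *Free multiplicities on graphic arrangements and free cones over their deformations*, arXiv:2612.27298.

[FWY] M. Feigin, Z. Wang, M. Yoshinaga, *Integral expressions for derivations of multiarrangements*, preprint (2023).

[Hay] R. B. Hayward, *Generating weakly triangulated graphs*, J. Graph Theory 21 (1996).

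[Ter] H. Terao, *Multiderivations of Coxeter arrangements*, Invent. Math. 148 (2002).

[Tsu] S. Tsujie, *A counterexample to Terao's conjecture for free hyperplane arrangements over $\mathbb F_{121}$*, arXiv:2611.35004.

[Wak] A. Wakamiko, *On the exponents of 2-multiarrangements*, Tokyo J. Math. 30 (2007).

[Wol] E. S. Wolk, *A note on "The comparability graph of a tree"*, Proc. Amer. Math. Soc. 16 (1965).

[Yos] M. Yoshinaga, *Characterization of a free arrangement and conjecture of Edelman and Reiner*, Invent. Math. 157 (2004).

[Zie] G. M. Ziegler, *Multiarrangements of hyperplanes and their freeness*, Contemp. Math. 90 (1989).
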